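\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vN}{\operatorname{vN}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}

\title[The free field and free entropy]{The free field: small singular values, free entropy and operator coefficients}
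\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free field, free entropy, free entropy dimension, linear pencil, operator scaling}

\begin{document}

\begin{abstract}
Mai, Speicher and Yin proved that full matrices of noncommutative polynomials, and with them all non-zero elements of the free field, become invertible affiliated operators when evaluated in a tuple of maximal free entropy dimension. We determine how large these inverses can be. For every selfadjoint tuple $X$ and every full linear matrix $A$ we prove
\[\int_0^1\mu_{|A(X)|}([0,s])^2\,\frac{ds}{s}\le-(1+\epsilon)\chi^*(X)+C .\]
The exponent $2$ and the leading constant $1$ are optimal. The size of $A$ does not enter, and the coefficients may come from any finite von Neumann algebra. Invertibility under maximal free entropy dimension is a limiting case of this inequality. For tuples of maximal free entropy dimension we also compute the kernel dimension of every pencil with operator coefficients, and deduce that their tensor products realize the skew field of multipartite rational functions.
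\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be selfadjoint operators in a tracial $W^*$-probability space $(\M,\tau)$. Voiculescu's non-microstates theory \cite{Voi98} provides three regularity conditions of increasing strength:
\begin{itemize}
\item maximal free entropy dimension, $\delta^*(X)=n$;
\item finite free entropy, $\chi^*(X)>-\infty$;
\item finite free Fisher information, $\Phi^*(X)<\infty$.
\end{itemize}
One would like to know what each of them says about noncommutative functions of $X$.

The first condition excludes kernels. This was shown for polynomials in \cite{CS16,MSW17}. Mai, Speicher and Yin \cite[Theorem 1.1]{MSY18} then proved that, if $\delta^*(X)=n$, every full matrix over $\C\langle x_1,\dots,x_n\rangle$ and every non-zero element of the free field evaluates to an invertible affiliated operator. In \cite{MSY23} they showed that this conclusion is equivalent to the maximality of the quantity $\Delta(X)$ of Connes and Shlyakhtenko \cite{CS05}. Augat, Martin, Shamovich and Tornes \cite{AMST26} recently extended the embedding of the free field to skew fields of meromorphic functions.

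These results give no bound for the inverses, whose size is governed by the small singular values. Such bounds are known for semicircular tuples \cite{SS15}. They are also known under finite Fisher information or stronger assumptions, for scalar polynomials \cite{CS16,BM20} and for linear matrices that satisfy a flatness condition \cite[Section 8]{MSY18}. We prove a sharp bound which holds for all tuples and all full linear matrices, and in which the entropy itself appears.

A \emph{pencil} over a tracial $W^*$-probability space $(\N,\tr)$ is an expression $A=A_0+A_1x_1+\dots+A_nx_n$ with $A_j\in\N$. Its evaluation is $A(X)=A_0\otimes1+\sum_jA_j\otimes X_j\in\N\ootimes\M$. We write $\mu_{|Z|}$ for the distribution of $|Z|$, $\det$ for the Fuglede--Kadison determinant, and $S$ for a standard semicircular $n$-tuple free from $X$. We also put $\|X\|_2^2=\sum_j\|X_j\|_2^2$ and
\[K=2+\sqrt n+\|X\|_2 .\]

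\begin{theorem}\label{thm:main}
For each $\epsilon>0$ there is a constant $C_\epsilon$, depending on nothing else, with the following property. Let $X$ be any selfadjoint $n$-tuple, and let $A$ be a pencil over any $(\N,\tr)$ with $\|A(S)\|_2\le1$ and $\det A(S)>0$. Then
\[
\int_0^1\mu_{|A(X)|}([0,s])^2\,\frac{ds}{s}\le(1+\epsilon)\big(\chi^*(X+S)-\chi^*(X)\big)+2\log\frac{K^2}{\det A(S)}+C_\epsilon .
\]
\end{theorem}

Every full linear matrix satisfies the assumptions after multiplication by a scalar. Since $\chi^*(X+S)$ is bounded above in terms of $n$ and $\|X\|_2$, the essential term on the right is $-\chi^*(X)$. The inequality is optimal in a strong sense: up to the factor $1+\epsilon$ and an additive constant, every behaviour of $\mu_{|A(X)|}$ near $0$ that it permits is reached already for $A=x_1$ (Proposition \ref{prop:optimal}). Theorem \ref{thm:p} gives a version for every exponent $p>1$, which is informative also when $\chi^*(X)=-\infty$.

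\begin{corollary}\label{cor:main}
Let $X$ be a selfadjoint $n$-tuple.
\begin{enumerate}
\item For every $c>0$,
\[\lim_{s\searrow0}\ \sup_A\ \mu_{|A(X)|}([0,s])\le\sqrt{n-\delta^*(X)},\]
where $A$ runs through all pencils, over all $\N$, with $\|A(S)\|_2\le1$ and $\det A(S)\ge c$.
\item Suppose that $\chi^*(X)>-\infty$. If $r$ is a full square matrix of polynomials or a non-zero element of the free field, then
\[\int_0^1\mu_{|r(X)|}([0,s])^2\,\frac{ds}{s}<\infty .\]
In particular, $\mu_{|r(X)|}([0,s])=o\big(|\log s|^{-1/2}\big)$ as $s\searrow0$.
\end{enumerate}
\end{corollary}

For $\delta^*(X)=n$ and a single full linear matrix, (i) is the invertibility statement from which \cite[Theorem 1.1]{MSY18} follows by linearization. We see that it holds uniformly in the matrix, whatever its size. Our second theorem shows that the algebraic description of kernels extends to operator coefficients as well. For a projection $e\in\N$, let $[Ae]$ be the supremum of the range projections of $A_0e,\dots,A_ne$.

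\begin{theorem}\label{thm:kernel}
If $\delta^*(X)=n$, then every pencil $A$ over every $(\N,\tr)$ satisfies
\[\mu_{|A(X)|}(\{0\})=\max\big\{\tr(e)-\tr([Ae])\bigm| e\in\N\text{ a projection}\big\}.\]
\end{theorem}

So $A(X)$ is invertible exactly when $A$ shrinks no projection. For matrices this is the shrunk subspace criterion for fullness \cite{GGOW16,MSY18}. A rank formula of a similar shape for amalgamated free products of groups appears in \cite{GG26}. As an application, tuples of maximal free entropy dimension in different legs of a tensor product generate the skew field of multipartite rational functions of Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV20}.

Three questions are not settled here. We do not know whether $1+\epsilon$ can be replaced by $1$ in Theorem \ref{thm:main}, nor whether Theorem \ref{thm:kernel} holds under the weaker assumption $\Delta(X)=n$. Moreover, our estimates concern one point of the spectrum at a time, so they do not decide whether selfadjoint polynomials inherit finiteness of $\chi^*$ (see \cite{CS16,BM20}).

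The plan of the paper is as follows. Section 2 collects the tools, and Section 3 proves Theorem \ref{thm:kernel}. The next three sections prove Theorem \ref{thm:main} by a dichotomy along the flow $X+\sqrt tS$. Section 4 bounds the speed at which regularized determinants change. Section 5 shows that an approximate kernel which is evenly spread over $\N$ forces a sharp lower bound on the Fisher information. In Section 6 we rescale the pencil so that, at each time, either its determinant changes slowly or such a kernel is present. Section 7 contains the proof of Corollary \ref{cor:main} and the optimality statements.

\section{Preliminaries}

\subsection{Singular values and determinants}

On $\N\ootimes\M$ we use the trace $\varphi=\tr\otimes\tau$ and the conditional expectation $E=\mathrm{id}\otimes\tau$ onto $\N=\N\otimes1$. We enlarge $\M$ whenever further free semicircular elements are needed. For $x\ge0$ put $\n(Z,x)=\mu_{|Z|}((x,\infty))$, so that $\n(Z,0)$ is the normalized rank of $Z$. For contractions $c,c'$ one has \cite{FK86}
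\begin{equation}\label{eq:weyl}
\n(Z+Z',x+x')\le\n(Z,x)+\n(Z',x'),\qquad \n(cZc',x)\le\n(Z,x).
\end{equation}
The determinant $\det Z=\exp\int\log x\,d\mu_{|Z|}(x)$ is multiplicative \cite{HS07}, and $\det Z\le\|Z\|_2$.

\subsection{Fisher information and entropy}

Put $X^t=X+\sqrt tS$. By \cite[Corollary 3.9]{Voi98}, the conjugate system $\xi^t$ of $X^t$ is the conditional expectation of $t^{-1/2}S$ onto $\vN(X^t)$. Hence
\[\alpha(t):=t\,\Phi^*(X^t)=t\|\xi^t\|_2^2\le n .\]
Recall the definitions
\begin{gather*}
\chi^*(X)=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X^t)\Big)dt+\frac n2\log(2\pi e),\\
\delta^*(X)=n-\liminf_{t\searrow0}\frac{\chi^*(X^t)}{\log\sqrt t}.
\end{gather*}
They give
\begin{equation}\label{eq:chi}
\chi^*(X+S)-\chi^*(X)=\int_0^1\alpha(s^2)\,\frac{ds}s .
\end{equation}
We also use that $\chi^*(X)\le\frac n2\log(2\pi e\|X\|_2^2/n)$ \cite[Proposition 7.2]{Voi98}, and that $\delta^*(X)=n$ implies $\liminf_{t\searrow0}\alpha(t)=0$ \cite[Lemma 4.1]{CS05}.

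\subsection{Resolvents of pencils}

A pencil $B$ is \emph{selfadjoint} if its coefficients are. The \emph{hermitization} of $A$ is the selfadjoint pencil $B=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ over $M_2(\N)$ with its normalized trace. It satisfies $\mu_{|B(Y)|}=\mu_{|A(Y)|}$ for each selfadjoint tuple $Y$.

For a selfadjoint pencil $B$ we write
\[\eta(b)=\sum_{j=1}^nB_jbB_j,\qquad B^\circ(H)=\sum_{j=1}^nB_j\otimes H_j ,\]
so that $\|B^\circ(H)\|_2^2\le\tr(\eta(1))\|H\|_2^2$. If $z\in\N$ has positive invertible imaginary part, we put $\G_Y(z)=(z-B(Y))^{-1}$ and $G_Y(z)=E(\G_Y(z))$. The following facts are standard; part (ii) is the semicircular case of subordination \cite{Bia98,Voi00}.

\begin{lemma}\label{lem:tools}
Let $B$ be a selfadjoint pencil, and let $Y$ be a selfadjoint tuple free from $S$.
\begin{enumerate}
\item If $Y$ has a conjugate system $\xi$ and $G=G_Y(z)$, then $\varphi(B^\circ(\xi)\G_Y(z))=\tr(G\eta(G))$.
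\item Let $h>0$, $G=G_{Y+\sqrt hS}(z)$ and $\omega=z-h\eta(G)$. The conditional expectation of $\G_{Y+\sqrt hS}(z)$ onto $\N\ootimes\vN(Y)$ is $\G_Y(\omega)$. In particular, $G=G_Y(\omega)$.
\item For $F\in C^1(\R)$ and $t>0$,
\[\frac d{dt}\varphi\big(F(B(X^t))\big)=\frac12\varphi\big(F'(B(X^t))B^\circ(\xi^t)\big).\]
\item If $c\in\N\ootimes\vN(X)$ is a positive contraction and $P=E(c^2)$, then
\[\|cB^\circ(S)c\|\le2\|\eta(P)\|^{1/2},\qquad\|cB^\circ(S)c\|_2^2=\tr(P\eta(P)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $\|z^{-1}\|$, the conjugate relations applied to the Neumann series give $E((1\otimes\xi_j)\G_Y(z))=GB_jG$. This extends to all $z$ by analyticity.

(ii) Write $\G=\G_{Y+\sqrt hS}(z)$, and let $\mathcal E$ be the conditional expectation. In the same way, the conjugate relations for $S$ relative to $Y$ give $\mathcal E((1\otimes S_j)\G)=\sqrt h\,GB_j\mathcal E(\G)$. Applying $\mathcal E$ to $(z-B(Y)-\sqrt hB^\circ(S))\G=1$ yields $(\omega-B(Y))\mathcal E(\G)=1$. Note that $\Im\omega\ge\Im z$.

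(iii) The derivative equals $\varphi(F'(B(X^t))B^\circ(S))/(2\sqrt t)$, and $S$ may be replaced by its conditional expectation $\sqrt t\,\xi^t$.

(iv) Realize $S_j=\ell_j+\ell_j^*$ with $\ell_i^*y\ell_j=\delta_{ij}\tau(y)$ for $y\in\vN(X)$, as in \cite{Shl99}. Then $cB^\circ(S)c=L+L^*$, where $L=cB^\circ(\ell)c$ satisfies $L^*L=c\,\eta(P)c$. The second formula follows from $\tau(yS_iy'S_j)=\delta_{ij}\tau(y)\tau(y')$.
\end{proof}

\section{Kernels of pencils with operator coefficients}

In this section we use $\delta^*(X)=n$ only through $\liminf_{t\searrow0}\alpha(t)=0$.

\subsection{The kernel formula}

The next lemma plays the role of the reduction argument of \cite{MSW17,MSY18}. Support projections of kernel vectors of operator pencils are also used in \cite{AMST26}.

\begin{lemma}\label{lem:reduction}
Suppose that $\delta^*(X)=n$. Let $q,q'$ be the kernel projections of $A(X)$ and $A(X)^*$, and let $e,f\in\N$ be the supports of $E(q)$ and $E(q')$. Then $q\le e$, $q'\le f$, and $fA_je=0$ for $j=0,\dots,n$.
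\end{lemma}

\begin{proof}
We have $\varphi((1-e)q)=0$, so $q\le e$; likewise $q'\le f$. Let $B$ be the hermitization of $A$. The kernel projection of $B(X)$ is $q'\oplus q$, and $P=E(q'\oplus q)$ has support $g=f\oplus e$.

Fix $M>1$ and put $z=iM\sqrt t$ and $P_t=zG_{X^t}(z)$. Lemma \ref{lem:tools}(i) and the resolvent identity give
\[|\tr(P_t\eta(P_t))|\le M\sqrt{\tr(\eta(1))\alpha(t)},\qquad\|P_t-zG_X(z)\|\le\|B^\circ(S)\|/M .\]
Moreover, $zG_X(z)\to P$ in $L^2$ as $t\to0$, and all these elements are contractions. Let $t\to0$ along a sequence with $\alpha(t)\to0$, and then let $M\to\infty$. We obtain
\[\sum_{j\ge1}\|P^{1/2}B_jP^{1/2}\|_2^2=\tr(P\eta(P))=0,\]
so $gB_jg=0$ for $j\ge1$. Consequently $gB_0(q'\oplus q)=gB(X)(q'\oplus q)=0$. Applying $E$ gives $gB_0P=0$, and thus $gB_0g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
For any tuple $Y$, selfadjoint or not, and any projection $e\in\N$, we have $A(Y)=[Ae]A(Y)e+A(Y)(1-e)$. Hence
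\begin{equation}\label{eq:easy}
\mu_{|A(Y)|}(\{0\})\ge\tr(e)-\tr([Ae]).
\end{equation}
Now take $q$ and $e$ as in Lemma \ref{lem:reduction}, and consider the pencil $Ae$. The kernel projection of $A(X)e$ is $q+1-e$, and its expectation has support $1$. By the lemma, applied to $Ae$, the kernel projection of $(A(X)e)^*$ is dominated by $1-[Ae]$. The two kernel projections have the same trace. Therefore $\varphi(q)+1-\tr(e)\le1-\tr([Ae])$, which is the reverse of \eqref{eq:easy}.
\end{proof}

\subsection{Multipartite rational functions}

Let $\mathcal R=\bigotimes_{i=1}^m\C\langle x^{(i)}_1,\dots,x^{(i)}_{n_i}\rangle$. By \cite{KVV20}, this algebra has a universal skew field of fractions $\mathcal U$. Its elements are rational expressions, identified according to their values on tuples of matrices placed in the legs of a tensor product. The strong Atiyah property for tensor products of \emph{free} tuples is due to Shlyakhtenko and Skoufranis \cite[Section 3]{SS15}. Freeness turns out to be unnecessary.

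\begin{corollary}
Let $X^{(i)}$ be selfadjoint tuples in $\M_i$ with $\delta^*(X^{(i)})=n_i$. The evaluation $\mathcal R\to\M_1\ootimes\cdots\ootimes\M_m$ extends to an embedding of $\mathcal U$ into the algebra of affiliated operators. In particular, all matrices over $\mathcal R$ have evaluations of integer rank.
\end{corollary}

\begin{proof}
By linearization, every square matrix over $\N\otimes\C\langle x_1,\dots,x_n\rangle$ is the Schur complement, in a pencil over some $M_N(\N)$, of a block which is invertible over the polynomials. Theorem \ref{thm:kernel} and \eqref{eq:easy} thus show that its rank at a tuple of maximal $\delta^*$ is at least its rank at any other tuple.

Let $Q$ be a square matrix over $\mathcal R$, and let $\rk_YQ$ be the von Neumann rank of its evaluation at $Y=(Y^{(1)},\dots,Y^{(m)})$. Exchanging one leg at a time, we get $\rk_XQ\ge\rk_YQ$ for all $Y$, with equality for semicircular $Y$. Semicircular tuples are limits in distribution of matrices, and rank is lower semicontinuous. So $\rk_XQ$ is the supremum of $\rk_YQ$ over matrix tuples $Y$.

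This supremum is the rank $\rho$ of $Q$ over $\mathcal U$. Indeed, write $Q=U(1_\rho\oplus0)V$ with $U,V$ invertible over $\mathcal U$. For all sufficiently divisible matrix sizes, $U^{\pm1}$ and $V^{\pm1}$ are defined on a non-empty Zariski open set \cite[Section 3]{KVV20}, and there $\rk_YQ=\rho$. Every matrix tuple has a multiple in the closure of such a set.

Let $\Sigma$ consist of the matrices over $\mathcal R$ that are invertible over $\mathcal U$. We have shown that their evaluations at $X$ are invertible. Hence the universal localization $\mathcal R_\Sigma$ maps onto $\mathcal U$ and also into the affiliated operators. Its elements have the form $uQ^{-1}v$, with $Q\in\Sigma$ and a row $u$ and a column $v$ over $\mathcal R$ \cite[Chapter 7]{Coh06}. Such an element vanishes under either map precisely when $\left(\begin{smallmatrix}Q&v\\u&0\end{smallmatrix}\right)$ has the same rank as $Q$ there. So the two maps have the same kernel.
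\end{proof}

\section{Determinants along the semicircular flow}

From now on, no regularity of $X$ is assumed. The goal of this section is the following estimate.

\begin{proposition}\label{prop:speed}
Let $B$ be a selfadjoint pencil and $y>0$. For $T>0$ put
\begin{gather*}
L(T)=\log\det(iy-B(X^T)),\qquad P=-\Im G_{X^T}(iy),\\
a=y+T\eta(P),\qquad\vartheta=T\tr(a^{-1}\eta(P))\in[0,1].
\end{gather*}
Then
\[|L'(T)|\le\frac{\sqrt{\vartheta\,\alpha(T/2)}}T\qquad\text{and}\qquad|L'(T)|\le\frac{\tr(\eta(1))}{2y^2}.\]
Moreover, $|L(1)-\log\det(iy-B(S))|\le\|X\|_2$.
\end{proposition}

The proof rests on a form of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
Let $\omega\in\N$ have positive invertible imaginary part $b$, and let $P=-\Im G_Y(\omega)$. For $H\in L^2(\M,\tau)^n$ we have
\[|\varphi(B^\circ(H)\G_Y(\omega))|^2\le\|H\|_2^2\,\tr(b^{-1}\eta(P)).\]
\end{lemma}

\begin{proof}
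Write $\G=\G_Y(\omega)$. Since $b$ commutes with $1\otimes H_j$,
\[\varphi(B^\circ(H)\G)=\sum_j\varphi\big((1\otimes H_j)\,b^{-1/2}B_j\G b^{1/2}\big).\]
From $\G b\G^*=-\Im\G$ we get $\sum_j\|b^{-1/2}B_j\G b^{1/2}\|_2^2=\tr(b^{-1}\eta(P))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
Let $G=G_{X^T}(iy)$. Parts (iii) and (i) of Lemma \ref{lem:tools} give $L'(T)=-\frac12\Re\tr(G\eta(G))$, and the second bound follows from $\|G\|\le1/y$. By part (ii), $G=G_{X^{T/2}}(\omega)$ for $\omega=iy-\frac T2\eta(G)$. Using (i) at time $T/2$, we find
\[L'(T)=-\tfrac12\Re\varphi\big(B^\circ(\xi^{T/2})\G_{X^{T/2}}(\omega)\big).\]
As $\Im\omega\ge a/2$ and $\|\xi^{T/2}\|_2^2=2\alpha(T/2)/T$, Lemma \ref{lem:CS} gives the first bound.

For $\lambda>0$, the derivative of $\log\det(iy-B(\lambda X+S))$ in $\lambda$ is $-\Re\varphi(B^\circ(X)\G_{\lambda X+S}(iy))$. By Lemma \ref{lem:tools}(ii), the resolvent may be replaced by $\G_{\lambda X}(\omega')$ for some $\omega'$ with $\Im\omega'\ge\eta(-\Im G_{\lambda X}(\omega'))$. By Lemma \ref{lem:CS}, this derivative has modulus at most $\|X\|_2$.
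\end{proof}

Passing to hermitizations and letting $y\to0$, we obtain the following.

\begin{corollary}\label{cor:det}
If $\det A(S)>0$, then $\det A(X^T)>0$ for all $T>0$, and
\[|\log\det A(X)-\log\det A(S)|\le\|X\|_2+2\int_0^1\alpha(s^2)^{1/2}\,\frac{ds}s .\]
\end{corollary}

\section{Balanced pencils and Fisher information}

Throughout this section and the next, we fix $0<\epsilon\le1/30$.

\begin{definition}\label{def:balanced}
Let $0<k\le1$ and $T>0$. Let $B$ be a selfadjoint pencil over some $(\N,\tr)$, and put
\[R=(1+B(X)^2)^{-1},\qquad P=E(R),\qquad e=1_{[k,\infty)}(P).\]
We call $B$ \emph{$(k,T)$-balanced} if
\[T\eta(P)\le1,\qquad\tr(1-e)\le\epsilon^4k,\qquad T\tr(\eta(P))\ge\epsilon^2 .\]
\end{definition}

One should think of $R$ as an approximate kernel projection of $B(X)$. The second condition says that it has density at least $k$ almost everywhere in $\N$. The other two say that a semicircular perturbation of variance $T$ just begins to affect it.

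We compare $k$ with the following average of $\sqrt\alpha$:
\[\zeta(t)=\frac1{2\sqrt t}\int_0^t\Phi^*(X^u)^{1/2}\,du=\int_0^1\sqrt{\alpha(tu)}\,\frac{du}{2\sqrt u}.\]

\begin{theorem}\label{thm:balanced}
Suppose that a $(k,T)$-balanced pencil exists, and put $\gamma=\epsilon^4k$. Then
\[\zeta(t)\ge(1-15\epsilon)k\]
for all $t\ge T$ outside a set whose measure with respect to $dt/t$ is at most $16\gamma^{-1}\log(1/\gamma)$.
\end{theorem}

The idea is that Fisher information bounds the speed of the spectral distribution in the Wasserstein metric, as in \cite{BV01}, while the perturbation forces the approximate kernel to spread at a definite rate.

\begin{proof}
\emph{Step 1: choice of the times.} Put $\theta=\gamma^2$ and $\sigma=\theta/k$. For $t\ge T$ let
\[\lambda=2\sqrt{t/T},\qquad H=B(X)/\lambda,\]
and let $p_0,p_1,p_2$ be the spectral projections of $|H|$ for $[0,\theta]$, $(\theta,1/\theta]$ and $(1/\theta,\infty)$. We discard $t$ if $\lambda<\theta^{-2}$ or $\varphi(p_1)>\gamma$. The first condition removes measure at most $4\log(1/\theta)$. By Fubini's theorem $\int\varphi(p_1)\,dt/t\le4\log(1/\theta)$, so the second removes at most $4\gamma^{-1}\log(1/\theta)$. The total is within the stated bound. Fix one of the remaining times $t$.

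\emph{Step 2: the perturbation.} Define
\[V=\tfrac12\sqrt T\,eB^\circ(S)e,\qquad W=\tfrac12\sqrt T\,R^{1/2}B^\circ(S)R^{1/2},\]
and, for $0\le u\le t$,
\[Z_u=\lambda^{-1}eB(X^u)e=eHe+\sqrt{u/t}\;V.\]
Since $ke\le P$, Lemma \ref{lem:tools}(iv) gives $\|V\|\le k^{-1/2}$, $\|W\|\le1$ and $4\|W\|_2^2=T\tr(P\eta(P))$. The last quantity is at least $k^2T\tr(e\eta(e))$. It is also at least $kT\tr(e\eta(P))\ge k(\epsilon^2-\gamma)\ge k\epsilon^2/2$. Thus
\begin{equation}\label{eq:W}
\tfrac12\sqrt{T\tr(e\eta(e))}\le\|W\|_2/k,\qquad\sqrt\gamma\le\sqrt8\,\epsilon\|W\|_2 .
\end{equation}

\emph{Step 3: counting singular values.} Put $b=1-\varphi(p_0)-3\gamma$. We claim that
\begin{align}
\n(Z_0,\theta)&\le b+3\gamma,\label{eq:n1}\\
\n(Z_u,2)&\ge b&&(0\le u\le t),\label{eq:n2}\\
\n(Z_t,x)&\ge b-2\gamma+\n(W,x+8\sigma)&&(0\le x\le1).\label{eq:n3}
\end{align}
The first inequality holds because $\n(eHe,\theta)\le\n(H,\theta)$. For the second, note that $H-eHe$ has rank at most $2\gamma$ and that $2+k^{-1/2}\le1/\theta$. By \eqref{eq:weyl}, $\n(Z_u,2)\ge\varphi(p_2)-2\gamma\ge b$.

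For \eqref{eq:n3}, let $r$ be the infimum of the three projections $1_{[0,x]}(|Z_t|)$, $1-p_1$ and the kernel projection of $H-eHe$. Then $\varphi(r)\ge1-\n(Z_t,x)-3\gamma$. A unit vector $v$ in the range of $r$ satisfies $v=p_0v+p_2v$ and $\|(H+V)v\|\le x$. Hence
\[\|p_2v\|\le\theta\|Hv\|\le2\theta k^{-1/2},\qquad\|p_0v\|\ge1-2\sigma .\]
From $p_0Vp_0v=p_0(H+V)v-p_0Hv-p_0Vp_2v$ and $\sigma\le1/12$ we get
\[\|p_0Vp_0v\|\le x+3\sigma\le(x+6\sigma)\|p_0v\|.\]
So the range projection of $p_0r$ has trace $\varphi(r)$, and its infimum with $1_{(x+6\sigma,\infty)}(|p_0Vp_0|)$ is zero. Both projections lie under $p_0$. Therefore $\varphi(r)+\n(p_0Vp_0,x+6\sigma)\le\varphi(p_0)$, which gives
\[\n(Z_t,x)\ge b+\n(p_0Vp_0,x+6\sigma).\]
Next, $\|R^{1/2}(1-p_0)\|\le(\lambda\theta)^{-1}\le\theta$, so $R^{1/2}VR^{1/2}$ differs from $R^{1/2}p_0Vp_0R^{1/2}$ by at most $2\sigma$ in norm. It differs from $W$ by an operator of rank at most $2\gamma$. Now \eqref{eq:weyl} gives $\n(W,x+8\sigma)\le\n(p_0Vp_0,x+6\sigma)+2\gamma$, and \eqref{eq:n3} follows.

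\emph{Step 4: the speed estimate.} Choose an odd $f\in C^1(\R)$ with $0\le f'\le1$ such that $f(x)=x$ on $[0,1]$ and $f$ is constant on $[2,\infty)$. Put $F=f^2$, so that $F\le4$ and $(F')^2\le4F$. Consider
\[q(u)=\varphi(F(Z_u))-bF(2)=\int_0^2\big(\n(Z_u,x)-b\big)F'(x)\,dx .\]
By \eqref{eq:n2}, the integrand is non-negative, and
\[q(u)\ge\int_{[0,2]}F\,d\mu_{|Z_u|}\ge\tfrac14\|F'(Z_u)\|_2^2 .\]
Lemma \ref{lem:tools}(iii), applied to the pencil $\lambda^{-1}eBe$, therefore gives
\[|q'(u)|\le\lambda^{-1}\big(q(u)\tr(e\eta(e))\,\Phi^*(X^u)\big)^{1/2}.\]
Integrating and using \eqref{eq:W}, we obtain
\[\sqrt{q(t)}-\sqrt{q(0)}\le\tfrac12\sqrt{T\tr(e\eta(e))}\;\zeta(t)\le\|W\|_2\,\zeta(t)/k .\]
On the other hand, \eqref{eq:n1} gives $q(0)\le\theta^2+12\gamma\le13\gamma$. From \eqref{eq:n3} and $\|W\|\le1$ we get
\[q(t)\ge\int_0^1\big(\n(W,x+8\sigma)-2\gamma\big)2x\,dx=\big\|(|W|-8\sigma)_+\big\|_2^2-2\gamma .\]
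As $8\sigma\le\sqrt\gamma/10$, these two bounds and \eqref{eq:W} yield
\[\sqrt{q(t)}-\sqrt{q(0)}\ge\|W\|_2-\big(\tfrac1{10}+\sqrt2+\sqrt{13}\big)\sqrt\gamma\ge(1-15\epsilon)\|W\|_2 .\]
Since $\|W\|_2>0$, the assertion follows.
\end{proof}

Put $k_j=(1-\epsilon)^j$ for $j\ge0$. Let $\kappa(t)$ be the largest $k_j$ for which a $(k_j,T)$-balanced pencil exists with some $T\le t$, and let $\kappa(t)=0$ if there is none. The function $\kappa$ is non-decreasing and depends only on $X$ and $\epsilon$.

\begin{corollary}\label{cor:kappa}
For $p>1$ there is a constant $C'_{p,\epsilon}$, depending only on $p$ and $\epsilon$, such that
\[\int_0^1\kappa(t)^p\,\frac{dt}t\le(1-15\epsilon)^{-p}\int_0^1\alpha(t)^{p/2}\,\frac{dt}t+C'_{p,\epsilon}.\]
\end{corollary}

\begin{proof}
Let $I_j$ be the set of $t$ with $\kappa(t)=k_j$ and $\zeta(t)<(1-15\epsilon)k_j$, and put $\gamma_j=\epsilon^4k_j$. For each $t_0\in I_j$, Theorem \ref{thm:balanced} bounds the measure of $I_j\cap[t_0,\infty)$ by $16\gamma_j^{-1}\log(1/\gamma_j)$. The same bound then holds for $I_j$. So these sets contribute at most $\sum_j16k_j^p\gamma_j^{-1}\log(1/\gamma_j)$ to the integral, and this sum is finite for $p>1$. Elsewhere we have $\kappa\le\zeta/(1-15\epsilon)$, and Jensen's inequality gives $\int_0^1\zeta^p\,dt/t\le\int_0^1\alpha^{p/2}\,dt/t$.
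\end{proof}

\section{Operator scaling and the entropy inequality}

By \eqref{eq:chi}, Theorem \ref{thm:main} is the case $p=2$ of the following result.

\begin{theorem}\label{thm:p}
For $p>1$ and $\epsilon_0>0$ there is a constant $C_{p,\epsilon_0}$ such that, for all $X$ and $A$ as in Theorem \ref{thm:main},
\[\int_0^1\mu_{|A(X)|}([0,s])^p\,\frac{ds}s\le(1+\epsilon_0)\int_0^1\alpha(s^2)^{p/2}\,\frac{ds}s+p\log\frac{K^2}{\det A(S)}+C_{p,\epsilon_0}.\]
\end{theorem}

\subsection{A variational problem}

Fix such a pencil $A$. For $0<k\le1$, $0<T\le1$ and invertible $g,h\in\N$, put
\[\Lambda(g,h;k,T)=\tfrac12\log\det\big(1+|gA(X^T)h|^2\big)-(1-k)\log\det(gh),\]
and let $\Psi(k,T)$ be its infimum over $g$ and $h$. This is a regularized form of Gurvits' capacity \cite{Gur04,GGOW16}. For the link between capacity and determinants of matrix-valued semicircular elements, see \cite{MS24}.

The first term of $\Lambda$ is at least $\max\{0,\log\det(gA(X^T)h)\}$. Hence $\Psi(k,T)\ge(1-k)\log\det A(X^T)$, which is finite by Corollary \ref{cor:det}. Also, $\Psi(1,T)=0$. Proposition \ref{prop:speed} gives $|\partial_T\Lambda|\le\sqrt n/T$, so $\Lambda$ and $\Psi$ are locally Lipschitz in $T$, uniformly in $g$ and $h$.

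The infimum need not be attained. We call $(g,h)$ a \emph{$\delta$-minimizer at $(k,T)$} if $\Lambda(g,h;k,T)\le\Psi(k,T)+\delta$. To a pair $(g,h)$ and a time $T$ we attach the hermitization $B$ of $gAh$, together with
\begin{gather*}
G=G_{X^T}(i),\qquad P=-\Im G=E\big((1+B(X^T)^2)^{-1}\big),\\
\omega=i-T\eta(G),\qquad a=\Im\omega=1+T\eta(P).
\end{gather*}
Consider also the selfadjoint pencil $\tilde B=a^{-1/2}(B-\Re\omega)a^{-1/2}$, its map $\tilde\eta$, and $\tilde P=E((1+\tilde B(X)^2)^{-1})$. Lemma \ref{lem:tools}(ii) says that $G=G_X(\omega)$, and therefore
\begin{equation}\label{eq:tilde}
\tilde P=a^{1/2}Pa^{1/2},\qquad T\tilde\eta(\tilde P)=Ta^{-1/2}\eta(P)a^{-1/2}\le1 .
\end{equation}

The next lemma is proved by one step of operator scaling. Let $\psi(x)=x-1-\log x$.

\begin{lemma}\label{lem:scaling}
For a $\delta$-minimizer at $(k,T)$ we have $\tr\psi(P/k)\le2\delta/k$.
\end{lemma}

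\begin{proof}
Let $Z=gA(X^T)h$. Then $P=P_1\oplus P_2$ with $P_1=E((1+ZZ^*)^{-1})$ and $P_2=E((1+Z^*Z)^{-1})$, both invertible. Put $c=(P_1/k)^{1/2}$. By concavity of $\log\det$ on positive operators,
\begin{align*}
\log\det(1+cZZ^*c)&=\tr\log(P_1/k)+\log\det(c^{-2}+ZZ^*)\\
&\le\tr\log(P_1/k)+\log\det(1+ZZ^*)+\tr(P_1(c^{-2}-1)).
\end{align*}
Since $P_1c^{-2}=k$, replacing $g$ by $cg$ lowers $\Lambda$ by at least $\frac k2\tr\psi(P_1/k)$. This is therefore at most $\delta$. The same argument applies to $h$ and $P_2$.
\end{proof}

We now estimate the growth of $\Psi$ in each variable.

\begin{lemma}\label{lem:time}
Let $0<k'<k\le1$ and $0<T_1<T_2\le1$. If there is no $(k',T)$-balanced pencil for any $T\in(T_1,T_2)$, then
\[\Psi(k,T_2)-\Psi(k,T_1)\le\epsilon\int_{T_1}^{T_2}\sqrt{\alpha(T/2)}\,\frac{dT}T .\]
\end{lemma}

\begin{proof}
Put $\delta=\frac12\epsilon^4kk'\psi(k'/k)$, and take a $\delta$-minimizer at $(k,T)$ with $T\in(T_1,T_2)$. Since $a\ge1$, we have $\n(P,k')\le\n(\tilde P,k')$. By Lemma \ref{lem:scaling},
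\[\tr\big(1_{[0,k']}(\tilde P)\big)\le\tr\big(1_{[0,k']}(P)\big)\le\frac{\tr\psi(P/k)}{\psi(k'/k)}\le\epsilon^4k'.\]
Together with \eqref{eq:tilde}, this shows that $\tilde B$ satisfies the first two conditions of Definition \ref{def:balanced} for $(k',T)$. So the third one fails, that is, $T\tr(a^{-1}\eta(P))<\epsilon^2$. Proposition \ref{prop:speed} now gives
\begin{equation}\label{eq:slow}
\partial_T\Lambda(g,h;k,T)\le\epsilon\sqrt{\alpha(T/2)}/T .
\end{equation}
Divide $[T_1,T_2]$ into intervals of length at most $\delta T_1/(4\sqrt n)$. For $\delta'\le\delta/2$, a $\delta'$-minimizer at the left end of such an interval is a $\delta$-minimizer throughout it, by the Lipschitz bound. Integrate \eqref{eq:slow} for this pair, let $\delta'\to0$, and sum over the intervals.
\end{proof}

\begin{lemma}\label{lem:level}
For $0<k<k'\le1$ and $0<T\le1$,
\[\Psi(k',T)-\Psi(k,T)\le(k'-k)\Big(\frac12\log\frac1T+\log\frac K{\det A(S)}+\frac32\log\frac1k\Big).\]
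\end{lemma}

\begin{proof}
Take a $\delta$-minimizer at $(k,T)$. The left hand side is at most $\delta+(k'-k)\log\det(gh)$. Since $\det B(S)=\det(gh)\det A(S)$,
\begin{equation}\label{eq:gh}
\log\det(gh)\le\log\|P^{1/2}B(S)P\|_2-\tfrac32\tr\log P-\log\det A(S).
\end{equation}
From \eqref{eq:tilde} we get
\[\sum_{j\ge1}\|P^{1/2}B_jP^{1/2}\|_2^2=\tr(P\eta(P))\le\tr(Pa)/T=\tr(\tilde P)/T\le1/T .\]
For the constant coefficient, put $R=(1+B(X^T)^2)^{-1}$. Then
\[P^{1/2}B_0P=P^{1/2}E\big(B(X^T)R\big)-\sum_{j\ge1}P^{1/2}B_jP^{1/2}\cdot P^{-1/2}E\big(R(1\otimes X_j^T)\big).\]
The first term has norm at most $1$. The Cauchy--Schwarz inequality for $E$, applied to $R^{1/2}P^{-1/2}$ and $R^{1/2}(1\otimes X_j^T)$, gives $\|P^{-1/2}E(R(1\otimes X_j^T))\|\le\|X_j^T\|_2$. Altogether,
\[\|P^{1/2}B(S)P\|_2\le1+\frac{\|X^T\|_2+1}{\sqrt T}\le\frac K{\sqrt T}.\]
Finally let $\delta\to0$. By Lemma \ref{lem:scaling}, $P\to k$ in measure, and $0\le P\le1$. So $\tr P\to k$, and $\tr\log(P/k)=\tr(P/k)-1-\tr\psi(P/k)\to0$. Inserting this in \eqref{eq:gh} completes the proof.
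\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}

Write $m(s)=\mu_{|A(X)|}([0,s])$. Fix $0<s<1$ and an integer $J\ge1$. Define
\[k(T)=\min\big\{1,\ \max\{(1-\epsilon)^{-2}\kappa(T),\,k_J\}\big\}\quad\text{for }s^2\le T<1,\qquad k(1)=1 .\]
This is a non-decreasing step function with values in $\{k_0,\dots,k_J\}$. We follow $\Psi$ along its graph, from $(k(s^2),s^2)$ to $(1,1)$.

If $k(T)=k_j<1$, then $\kappa(T)\le k_{j+2}$, so there is no $(k_{j+1},T)$-balanced pencil. Thus Lemma \ref{lem:time} applies on these intervals of constancy. Where $k(T)=1$, we have $\Psi=0$. We split each jump into steps from $k_{j+1}$ to $k_j$ and apply Lemma \ref{lem:level} to them. The jump sizes, weighted by $\log(1/T)$, add up to $\int_{s^2}^1(k(T)-k(s^2))\,dT/T$. Furthermore, $\det A(S)\le1\le K$ and
\[\frac32\sum_{j\ge0}(k_j-k_{j+1})\log\frac1{k_{j+1}}=\frac3{2\epsilon}\log\frac1{1-\epsilon}\le2 .\]
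As $\Psi(1,1)=0$, we arrive at
\begin{equation}\label{eq:path}
-\Psi(k(s^2),s^2)\le\int_{s^2}^1\Big(\frac{k(T)-k(s^2)}2+\epsilon\sqrt{\alpha(T/2)}\Big)\frac{dT}T+\log\frac K{\det A(S)}+2 .
\end{equation}

Put $L(T)=\frac12\log\det(s^2+|A(X^T)|^2)$. The choice $g=1/s$, $h=1$ and the second bound in Proposition \ref{prop:speed} give
\[\Psi(k,s^2)\le L(s^2)+k\log\frac1s\le L(0)+\frac12+k\log\frac1s .\]
For $k=k(s^2)$, the last term cancels the contribution of $k(s^2)$ to the integral in \eqref{eq:path}. Since $\|A(X)\|_2\le1+\|X\|_2$, we also have
\begin{align*}
\int_s^1m(r)\frac{dr}r&=\int\big(\log\max\{x,1\}-\log\max\{x,s\}\big)\,d\mu_{|A(X)|}(x)\\
&\le\log K+\tfrac12\log2-L(0).
\end{align*}
Combine these estimates, let $J\to\infty$ and substitute $T=r^2$. This gives
\begin{equation}\label{eq:major}
\int_s^1m(r)\frac{dr}r\le\int_s^1\beta(r)\frac{dr}r+C_1\qquad\text{for all }0<s\le1,
\end{equation}
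where
\[\beta(r)=\frac{\kappa(r^2)}{(1-\epsilon)^2}+2\epsilon\sqrt{\alpha(r^2/2)},\qquad C_1=\log\frac{K^2}{\det A(S)}+3 .\]

We finish with Hardy's majorization argument. Fix $s_0\in(0,1)$, replace $s$ by $\max\{s,s_0\}$ in \eqref{eq:major}, and integrate over $s\in[0,1]$ against the measure with distribution function $m^{p-1}$. This measure has mass at most $1$, so
\[\int_{s_0}^1m^p\,\frac{dr}r\le\int_{s_0}^1m^{p-1}\beta\,\frac{dr}r+C_1 .\]
Using $pm^{p-1}\beta\le(p-1)m^p+\beta^p$ and letting $s_0\to0$, we get
\[\int_0^1m^p\,\frac{dr}r\le\int_0^1\beta^p\,\frac{dr}r+pC_1 .\]
Let $D=\int_0^1\alpha(r^2)^{p/2}\,dr/r$. Corollary \ref{cor:kappa} and Minkowski's inequality give
\[\Big(\int_0^1\beta^p\,\frac{dr}r\Big)^{1/p}\le\Big(\frac1{(1-\epsilon)^2(1-15\epsilon)}+2\epsilon\Big)D^{1/p}+2(C'_{p,\epsilon})^{1/p}.\]
The factor in front of $D^{1/p}$ tends to $1$ as $\epsilon\to0$. Choosing $\epsilon$ small in terms of $p$ and $\epsilon_0$ proves the theorem.\qed

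\section{Rational functions and optimality}

\subsection{Full matrices and rational functions}

If $A$ is a full linear matrix, then $A(S)$ is injective, by \cite{MSY18} or by Theorem \ref{thm:kernel}. By \cite[Theorem 1.1(7)]{SS15}, the logarithm is integrable on $(0,1]$ for the distribution of any positive matrix of polynomials in $S$. Hence $\det A(S)>0$, and Theorem \ref{thm:main} applies to a scalar multiple of $A$. Such a rescaling changes the integral in that theorem only by a bounded amount.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Let $\kappa_0$ denote the limit, and fix $M>1$. For each pencil in question, $\|A(X^t)-A(X)\|_2\le\sqrt t$. Chebyshev's inequality and \eqref{eq:weyl} give
\[\mu_{|A(X^t)|}([0,2M\sqrt t])\ge\mu_{|A(X)|}([0,M\sqrt t])-M^{-2}.\]
Apply Theorem \ref{thm:main} to $X^t$ and take the supremum over $A$. For small $t$,
\[(\kappa_0-M^{-2})_+^2\log\frac1{2M\sqrt t}\le-(1+\epsilon)\chi^*(X^t)+O(1).\]
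Dividing by $\log(1/\sqrt t)$ and taking the lower limit gives $(\kappa_0-M^{-2})_+^2\le(1+\epsilon)(n-\delta^*(X))$. Now let $M\to\infty$ and $\epsilon\to0$.

(ii) Finite entropy implies $\delta^*(X)=n$, so evaluation at $X$ is a homomorphism on the free field \cite[Section 6]{MSY18}. In both cases we can write $r^{-1}=uA^{-1}v$ with a full linear matrix $A$, of size $N$ say, and scalar matrices $u,v$. This is linearization in the first case, and a linear representation \cite{CR99} in the second. After rescaling, $u$ and $v$ are contractions. Then \eqref{eq:weyl} gives
\[\mu_{|r(X)|}([0,s))=\n(r(X)^{-1},1/s)\le N\,\n(A(X)^{-1},1/s)=N\mu_{|A(X)|}([0,s)),\]
and the integral is finite by Theorem \ref{thm:main}. Its part over $[s,\sqrt s]$ tends to $0$ and is at least $\frac12\mu_{|r(X)|}([0,s])^2|\log s|$, which gives the last assertion.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
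Let $n\ge1$, and let $m:(0,1)\to[0,1]$ be non-decreasing and right continuous with $\int_0^1m(s)^2\,ds/s<\infty$. There is a selfadjoint $n$-tuple $X$ with $\|X_j\|\le2$ such that $\mu_{|X_1|}([0,s])\ge m(s)$ for all $s\in(0,1)$ and
\[\chi^*(X+S)-\chi^*(X)\le\int_0^1m(s)^2\,\frac{ds}s+C_n ,\]
where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $\nu$ be the probability measure on $(0,1]$ whose distribution function on $(0,1)$ is $m$. Let $\lambda_r$ be the uniform distribution on $[-r,r]$, and let $X_1$ have distribution $\mu=\int\lambda_r\,d\nu(r)$. Then $\mu([-s,s])\ge m(s)$. The logarithmic potential of $\lambda_r$ is at most $1+\log(1/r)$ everywhere. Hence
\begin{align*}
\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)&\le1+\iint\log\frac1{\max\{r,r'\}}\,d\nu(r)\,d\nu(r')\\
&=1+\int_0^1m(s)^2\,\frac{ds}s .
\end{align*}
The left hand side equals $-\chi^*(X_1)$ up to a universal constant \cite[Proposition 7.6]{Voi98}. Complete $X_1$ by free standard semicircular elements $X_2,\dots,X_n$, and use that $\chi^*$ is additive on free families \cite{Voi98}.
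\end{proof}

Taking $m=1_{[s_0,1)}$ with $s_0\to0$ shows that the factor $1+\epsilon$ in Theorem \ref{thm:main} cannot be replaced by a number smaller than $1$. Taking $m(s)=(1+|\log s|)^{-1/p}$ with $p<2$ shows that the exponent $2$ in Corollary \ref{cor:main}(ii) cannot be lowered. In particular, finite free entropy does not imply $\det A(X)>0$ for full $A$.

\end{document}
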